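\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\ev{\mathrm{ev}}
\def\Pic{\mathrm{Pic}}

\title{The Prym-Green resolution for points\\ and theta divisors of syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In even genus $g$, the Prym-Green Conjecture predicts a pure resolution for the general paracanonical curve. This would force the same resolution on $2g-2$ general points of $\PP^{g-3}$. We prove the statement about points in every even genus, and the Minimal Resolution Conjecture for the neighbouring numbers of points. When the points lie on a curve of genus $g-3$ and degree $2g-6$, we determine exactly when their resolution is pure. The main step is a description of the theta divisors of all exterior powers of the syzygy bundle, for any line bundle of degree twice the genus on any smooth curve. The Prym-Green Conjecture itself remains open.
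\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a general complex curve of genus $g$ and let $\eta$ be a line bundle of order $\ell\geq 2$ on $C$. According to the Prym-Green Conjecture of \cite{FL} and \cite{CEFS}, the curve $C\subseteq \PP^{g-2}$ embedded by $K_C\otimes\eta$ should have the smallest Betti numbers that its Hilbert function allows. For $g=2i+6$ this means that
\begin{equation}\label{pg}
K_{i,2}(C,K_C\otimes\eta)=K_{i+1,1}(C,K_C\otimes\eta)=0,
\end{equation}
and the resolution is then pure. Farkas and Kemeny settled the conjecture in odd genus \cite{FK1}, \cite{FK2}. In even genus, the two groups in (\ref{pg}) are the cokernel and the kernel of a square matrix, and the evidence comes from computers. It covers $\ell\leq 5$ and $g\leq 18$ \cite{CEFS}, as well as $\ell=2$ and $20\leq g\leq 30$ \cite{PW}. There are two exceptions in this range: in level $2$ the conjecture is false for $g=8$, by Colombo, Farkas, Verra and Voisin \cite{CFVV}, and for $g=16$, by Truong \cite{Tr}.

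\vskip 4pt

If a single paracanonical curve of genus $g$ satisfies (\ref{pg}), then a general hyperplane section is a set of $2g-2$ points of $\PP^{g-3}$ with the same Betti numbers. As far as we know, the existence of such a set had not been established for any infinite sequence of genera. It is an instance of Lorenzini's Minimal Resolution Conjecture \cite{Lo}. That conjecture holds when the number of points is very large with respect to the dimension \cite{HS}, but it has counterexamples in $\PP^r$ for every $r\geq 6$, $r\neq 9$, see \cite{EP}, \cite{EPSW}. Our first result is that the case required by (\ref{pg}) always holds.

\begin{theo}\label{main}
Let $g=2i+6$ with $i\geq 0$, and set $r:=g-3$. A general set $\Gamma\subseteq\PP^r$ of $2g-2=2r+4$ points has a pure resolution. Apart from $b_{0,0}=1$, the nonzero Betti numbers $b_{p,q}=\dim K_{p,q}(\Gamma)$ are
\begin{equation}\label{betti}
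b_{j+1,1}=(2r+4)\,\frac{i-j}{j+2}\binom rj\quad(0\leq j<i),\qquad
b_{j,2}=(2r+4)\,\frac{j-i}{j+2}\binom rj\quad(i<j\leq r).
\end{equation}
\end{theo}

We say that a subscheme with these Betti numbers \emph{has the Prym-Green resolution}. Theorem \ref{main} falls short of (\ref{pg}). It produces reduced arithmetically Cohen-Macaulay curves with the Prym-Green resolution in every even genus, but we do not obtain smooth ones. The difficulty is discussed in Section \ref{misc}.

\vskip 4pt

We find the required sets of points on curves $D\subseteq \PP^r$ of genus $r$ and degree $2r$. On such a curve the square matrix factors, and its degeneracy has a complete geometric description. Write $D_a$ for the $a$-th symmetric product of $D$, and $D_a-D_b\subseteq\Pic^{a-b}(D)$ for the variety of differences of effective divisors of degrees $a$ and $b$. It is empty if $a$ or $b$ is negative.

\begin{theo}\label{crit}
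Let $D$ be a smooth curve of genus $r=2i+3$, embedded in $\PP^r$ by a very ample line bundle $H$ of degree $2r$. Let $\Gamma$ be any effective divisor of degree $2r+4$ on $D$, and set $\xi:=\OO_D(\Gamma)\otimes H^{\vee}\in\Pic^4(D)$. Then $\Gamma\subseteq\PP^r$ has the Prym-Green resolution if and only if the following four conditions hold:
\begin{itemize}
\item[\rm (a)] $D$ has maximal Clifford index $i+1$;
\item[\rm (b)] $H\otimes K_D^{\vee}\notin D_{i+2}-D_i$;
\item[\rm (c)] $K_D\otimes\xi\otimes H^{\vee}\notin D_{i+2}-D_i$;
\item[\rm (d)] $\xi\notin D_{i+3}-D_{i-1}$.
\end{itemize}
\end{theo}

Conditions (a) and (b) come from the divisorial case of the Secant Conjecture, proved by Farkas and Kemeny \cite{FK1}. The other two come from the next theorem. For a globally generated line bundle $H$, let $M_H$ be the kernel of $H^0(D,H)\otimes\OO_D\to H$. If $D$ has genus $\gamma$ and $\deg H=2\gamma$, then $M_H$ has rank $\gamma$ and slope $-2$. Thus $\chi(\bigwedge^mM_H\otimes B)=0$ for line bundles $B$ of degree $\gamma-1+2m$.

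\begin{theo}\label{theta}
Let $D$ be any smooth curve of genus $\gamma\geq 2$, let $H$ be any line bundle of degree $2\gamma$ on $D$, and let $0\leq m\leq\gamma$. A line bundle $B$ of degree $\gamma-1+2m$ satisfies $H^0(D,\bigwedge^mM_H\otimes B)\neq 0$ if and only if
\[
B\otimes K_D^{\vee}\in D_m-D_{\gamma-1-m}\qquad\mbox{or}\qquad B\otimes H^{\vee}\in D_{m-1}-D_{\gamma-m}.
\]
\end{theo}

The model for this statement is the theorem of Farkas, Musta\c t\u a and Popa \cite{FMP}, which identifies the theta divisor of $\bigwedge^mM_{K_D}$ with a translate of one difference variety. In degree $2\gamma$ there are two components, and only one of them moves with $H$. No generality is required of $D$ or of $H$.

\vskip 4pt

Combining these results with Voisin's theorem on canonical curves \cite{V1}, \cite{V2}, we also treat the neighbouring numbers of points.

\begin{theo}\label{mrc}
Let $r\geq 4$. The Minimal Resolution Conjecture holds for $n$ general points of $\PP^r$ if $r$ is odd and $2r+1\leq n\leq 2r+6$, or if $r$ is even and $2r\leq n\leq 2r+5$.
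\end{theo}

The case $n=2r+2$ with $r$ even is a quick consequence of Voisin's theorem, and we claim no novelty for it.

\vskip 4pt

Section \ref{secsyz} contains the factorization. The idea of studying syzygies of points by placing them on a curve is due to Musta\c t\u a \cite{Mu} and to \cite{FMP}, where the number of points is large. Here it is chosen so that the curve and the points contribute to the same square matrix. Theorem \ref{theta} is proved in Section \ref{secdual}, by projecting a line bundle on $D_a\times D_m$ to both factors and using Serre duality on $D_m$. Computing syzygies on Hilbert schemes and symmetric products goes back to Voisin \cite{V1} and Ein-Lazarsfeld \cite{EL}. The closest precedent for our argument is \cite[Section 2]{Tr}, where the two projections and Serre duality are used to compare the syzygies of $K_C\otimes\eta$ and $K_C\otimes\eta^{\vee}$. Theorems \ref{main} and \ref{crit} are deduced in Section \ref{secproof}, and Theorem \ref{mrc} in Section \ref{secmrc}. We work over $\mathbb C$ throughout.

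\section{Syzygies of points on curves of degree $2r$}\label{secsyz}

\subsection{Evaluation maps}

Set $V:=H^0(\PP^r,\OO(1))$ and $M:=\Omega_{\PP^r}(1)$. For $0\leq j\leq r$, consider the bundle
\[
F_j:=\bigwedge^jM\otimes\OO(2),
\]
of rank $\binom rj$. The Koszul complex gives an exact sequence
\begin{equation}\label{kos}
0\longrightarrow \bigwedge^{j+1}M\otimes \OO(1)\longrightarrow\bigwedge^{j+1}V\otimes\OO(1)\longrightarrow F_j\longrightarrow 0.
\end{equation}
By Bott's formula, $H^0(\PP^r,F_j)=(\bigwedge^{j+1}V\otimes V)/\bigwedge^{j+2}V$. Hence
\begin{equation}\label{dim}
h^0(\PP^r,F_j)=\frac{(r+1)(r+2)}{j+2}\binom rj.
\end{equation}
For a closed subscheme $X\subseteq\PP^r$, we denote the restriction map by
\[
\ev_j(X):H^0(\PP^r,F_j)\longrightarrow H^0(X,F_{j|X}).
\]

\begin{lemm}\label{mono}
\begin{itemize}
\item[\rm (i)] If $\ev_j(X)$ is injective, then $X$ is nondegenerate and $\ev_{j'}(X)$ is injective for $j\leq j'\leq r$.
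\item[\rm (ii)] If $X$ is finite and $\ev_j(X)$ is surjective, then $\ev_{j'}(X)$ is surjective for $0\leq j'\leq j$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) If a linear form vanishes on $X$, its product with a nonzero element of $H^0(\bigwedge^jM\otimes\OO(1))=\bigwedge^{j+1}V$ lies in the kernel of $\ev_j(X)$. So $X$ is nondegenerate. For $j<r$, comultiplication embeds $F_{j+1}$ in $V\otimes F_j$. A section of $F_{j+1}$ vanishing on $X$ therefore has components in $\mathrm{Ker}\,\ev_j(X)=0$.

(ii) For $1\leq j\leq r$, the contraction $V^{\vee}\otimes F_j\to F_{j-1}$ is surjective. As $X$ is finite, it is also surjective on sections over $X$. Thus the surjectivity of $\ev_j(X)$ implies that of $\ev_{j-1}(X)$.
\end{proof}

For a finite scheme $\Gamma\subseteq \PP^r$, we write $K_{p,q}(\Gamma)$ for the Koszul cohomology of its homogeneous coordinate ring. For a smooth curve $D$ embedded by a complete linear system $|H|$, we write $K_{p,q}(D)=K_{p,q}(D,H)$ for that of the section ring.

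\begin{lemm}\label{ident}
Let $X\subseteq\PP^r$ be either a smooth curve embedded by a complete linear system, or a nondegenerate finite scheme for which $\ev_0(X)$ is surjective. Then
\[
K_{j+1,1}(X)=\mathrm{Ker}\,\ev_j(X)\qquad\mbox{and}\qquad K_{j,2}(X)=\mathrm{Coker}\,\ev_j(X).
\]
In the second case, $K_{p,q}(X)=0$ for $q\geq 3$.
\end{lemm}

\begin{proof}
In the second case $H^1(\mathcal I_X(2))=0$, so $\mathcal I_X$ is $3$-regular. This gives the last assertion. In both cases the ring $R$ in question has $R_1=V$ and $R_q=H^0(\OO_X(q))$ for $q\geq 2$. In the complex
\[
\bigwedge^{j+2}V\longrightarrow\bigwedge^{j+1}V\otimes V\longrightarrow\bigwedge^jV\otimes R_2\longrightarrow\bigwedge^{j-1}V\otimes R_3,
\]
the cokernel of the first map is $H^0(\PP^r,F_j)$ and the kernel of the last one is $H^0(X,F_{j|X})$. The middle map induces $\ev_j(X)$.
\end{proof}

In particular, for a finite scheme of length $n$ as in Lemma \ref{ident}, we have
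\begin{equation}\label{euler}
b_{j+1,1}-b_{j,2}=\Bigl(\frac{(r+1)(r+2)}{j+2}-n\Bigr)\binom rj .
\end{equation}
For $r+1\leq n\leq\binom{r+2}2$, the Minimal Resolution Conjecture asserts that $b_{j+1,1}\cdot b_{j,2}=0$ for $n$ general points and for all $j$. Equivalently, every map $\ev_j$ has maximal rank.

\begin{coro}\label{square}
Let $r=2i+3$. A subscheme $\Gamma\subseteq\PP^r$ of length $2r+4$ has the Prym-Green resolution if and only if $\ev_i(\Gamma)$ is an isomorphism.
\end{coro}

\begin{proof}
Since $r+1=2(i+2)$, the right hand side of (\ref{euler}) equals $(2r+4)\frac{i-j}{j+2}\binom rj$. In particular the source and the target of $\ev_i(\Gamma)$ have the same dimension.

Suppose $\ev_i(\Gamma)$ is an isomorphism. By Lemma \ref{mono}, the scheme $\Gamma$ is nondegenerate, and $\ev_j(\Gamma)$ is surjective for $j\leq i$ and injective for $j\geq i$. Lemma \ref{ident} and (\ref{euler}) now give (\ref{betti}).

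Conversely, a scheme with the Betti numbers (\ref{betti}) is nondegenerate and its ideal is $3$-regular. So Lemma \ref{ident} applies, and $\mathrm{Ker}\,\ev_i(\Gamma)=K_{i+1,1}(\Gamma)=0$.
\end{proof}

\subsection{Factoring through a curve}

\begin{prop}\label{factor}
Let $\Gamma\subseteq D\subseteq\PP^r$, $H$ and $\xi$ be as in Theorem \ref{crit}. Then $\Gamma$ has the Prym-Green resolution if and only if
\[
K_{i,2}(D,H)=0\qquad\mbox{and}\qquad H^0\Bigl(D,\bigwedge^iM_H\otimes H\otimes\xi^{\vee}\Bigr)=0.
\]
\end{prop}

\begin{proof}
The map $\ev_i(\Gamma)$ is the composition
\begin{equation}\label{comp}
H^0(\PP^r,F_i)\longrightarrow H^0(D,F_{i|D})\longrightarrow H^0(\Gamma,F_{i|\Gamma}).
\end{equation}
The outer spaces have dimension $(2r+4)\binom ri$, and we claim that the middle one does too. As $H^1(D,H)=0$, the restriction of (\ref{kos}) to $D$ shows that $H^1(D,F_{i|D})=0$. The bundle $F_{i|D}=\bigwedge^iM_H\otimes H^{\otimes2}$ has slope $4r-2i=3r+3$. By Riemann-Roch,
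\[
h^0(D,F_{i|D})=\bigl(3r+3-(r-1)\bigr)\binom ri=(2r+4)\binom ri .
\]
It follows that $\ev_i(\Gamma)$ is an isomorphism exactly when both maps in (\ref{comp}) are. The first has cokernel $K_{i,2}(D,H)$ by Lemma \ref{ident}. The second has kernel $H^0(D,F_{i|D}(-\Gamma))$, and $F_{i|D}(-\Gamma)=\bigwedge^iM_H\otimes H\otimes\xi^{\vee}$. We conclude by Corollary \ref{square}.
\end{proof}

\section{Theta divisors and duality on symmetric products}\label{secdual}

In this section $D$ is an arbitrary smooth curve of genus $\gamma\geq 2$.

\subsection{The two projections}

For a line bundle $L$ on $D$, let $L^{[m]}$ be the tautological bundle on $D_m$, with fibre $H^0(Z,L_{|Z})$ at $Z$, and set $N_{L,m}:=\det L^{[m]}$. Let $L^{(m)}$ be the line bundle on $D_m$ obtained by descending $L^{\boxtimes m}$ from $D^m$. We use the standard formulas
\begin{equation}\label{std}
N_{L,m}=N_{\OO,m}\otimes L^{(m)},\qquad \omega_{D_m}=N_{K_D,m},
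\end{equation}
\begin{equation}\label{kunneth}
H^q(D_m,N_{L,m})=\bigwedge^{m-q}H^0(D,L)\otimes\mathrm{Sym}^qH^1(D,L).
\end{equation}
The last one follows from the K\"unneth formula, since $N_{L,m}$ is the alternating summand of the direct image of $L^{\boxtimes m}$. See for instance \cite[Section 2.3]{Tr}.

\vskip 4pt

Let $I\subseteq D_a\times D_m$ be the incidence divisor, whose pull-back to $D^a\times D^m$ is the sum of the $am$ diagonals $y_s=z_t$. The restriction of $\OO(I)$ to $\{Y\}\times D_m$ is $\OO_D(Y)^{(m)}$. We allow $a=0$, in which case $D_a$ is a point and $I$ is empty. For line bundles $B$ and $L$ on $D$, set
\[
T^q(a,B;m,L):=H^q\Bigl(D_a\times D_m,\ (N_{B,a}\boxtimes N_{L,m})(-I)\Bigr).
\]
This definition is symmetric in the pairs $(a,B)$ and $(m,L)$.

\begin{lemm}\label{proj}
Assume that $H^1(D,L(-Y))=0$ for every $Y\in D_a$. Then there is an exact sequence of vector bundles on $D_a$
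\[
0\longrightarrow M_{L,a}\longrightarrow H^0(D,L)\otimes\OO_{D_a}\longrightarrow L^{[a]}\longrightarrow 0,
\]
where $M_{L,a}$ has rank $\chi(L)-a$ and determinant $N_{L,a}^{\vee}$. For all $B$, $m$ and $q$, we have
\[
T^q(a,B;m,L)=H^q\Bigl(D_a,\ N_{B,a}\otimes\bigwedge^mM_{L,a}\Bigr).
\]
\end{lemm}

\begin{proof}
The assumption implies that $L$ is nonspecial and that $H^0(D,L)\to H^0(Y,L_{|Y})$ is surjective for all $Y$. This gives the first assertion.

Let $p$ be the projection to $D_a$, and set $\mathcal N:=(\OO\boxtimes N_{L,m})(-I)$. The restriction of $\mathcal N$ to $p^{-1}(Y)$ is $N_{L(-Y),m}$. By (\ref{kunneth}), it has no higher cohomology and its space of sections is $\bigwedge^mH^0(D,L(-Y))$. Thus $R^qp_*\mathcal N=0$ for $q>0$, and $p_*\mathcal N$ is locally free and commutes with base change. The inclusion $\mathcal N\subseteq\OO\boxtimes N_{L,m}$ gives a map
\[
p_*\mathcal N\longrightarrow\bigwedge^mH^0(D,L)\otimes\OO_{D_a},
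\]
which at the point $Y$ is the inclusion of $\bigwedge^mH^0(D,L(-Y))$. Hence $p_*\mathcal N=\bigwedge^mM_{L,a}$, and the projection formula finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theta}}

We begin with the sections which account for the two difference varieties. They are given by the construction of Green and Lazarsfeld \cite[Appendix]{Gr}.

\begin{lemm}\label{gl}
Let $\deg H=2\gamma$, let $0\leq m\leq\gamma$, and let $E$ be an effective divisor of degree $\gamma-m$. Then $H^0(D,\bigwedge^mM_H\otimes H(-E))\neq0$.
\end{lemm}

\begin{proof}
By Riemann-Roch there are independent sections $u_0,\ldots,u_m\in H^0(D,H(-E))$. The tensor
\[
\sum_{s=0}^m(-1)^s\,(u_0\wedge\cdots\wedge\widehat{u_s}\wedge\cdots\wedge u_m)\otimes u_s\ \in\ \bigwedge^mH^0(D,H)\otimes H^0(D,H(-E))
\]
is nonzero and is killed by the Koszul differential. It is therefore a section of the subbundle $\bigwedge^mM_H\otimes H(-E)$.
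\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
For $m=0$, the statement says that a line bundle $B$ of degree $\gamma-1$ is effective if and only if $K_D\otimes B^{\vee}$ is. This is Riemann-Roch, so we assume $m\geq1$.

\vskip 4pt

Suppose first that $B=H(Y-E)$, with $Y\in D_{m-1}$ and $E\in D_{\gamma-m}$. Then $H(-E)\subseteq B$, and Lemma \ref{gl} provides a section of $\bigwedge^mM_H\otimes B$.

Suppose next that $B=K_D(Z-E)$, with $Z\in D_m$ and $E\in D_{\gamma-1-m}$. As $\det M_H=H^{\vee}$, we have
\[
\Bigl(\bigwedge^mM_H\otimes B\Bigr)^{\vee}\otimes K_D=\bigwedge^{\gamma-m}M_H\otimes H(E-Z).
\]
This bundle has a section, by Lemma \ref{gl} applied to $Z$. Thus $H^1(\bigwedge^mM_H\otimes B)\neq0$. Since the Euler characteristic is zero, $H^0(\bigwedge^mM_H\otimes B)\neq0$ as well.

\vskip 4pt

Assume now that $B$ lies in neither of the two varieties, and set
\[
H':=K_D\otimes B\otimes H^{\vee}.
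\]
We have $\chi(B)=2m$ and $\chi(H')=2m-2$. By Serre duality on $D$, our two assumptions say respectively that
\begin{eqnarray}
H^1(D,B(-Z))=0&&\mbox{for all }Z\in D_m,\label{hypB}\\
H^1(D,H'(-Y))=0&&\mbox{for all }Y\in D_{m-1}.\label{hypH}
\end{eqnarray}
Moreover $H^1(D,H(-y))=0$ for all $y\in D$, for degree reasons. We may therefore apply Lemma \ref{proj} to both projections of $D\times D_m$, and obtain
\begin{equation}\label{step1}
H^0\Bigl(D,B\otimes\bigwedge^mM_H\Bigr)=T^0(1,B;m,H)=H^0(D_m,M_{B,m}\otimes N_{H,m}).
\end{equation}

The bundle $M_{B,m}$ has rank $m$ and determinant $N_{B,m}^{\vee}$. Together with (\ref{std}), this gives
\[
(M_{B,m}\otimes N_{H,m})^{\vee}\otimes\omega_{D_m}
=\bigwedge^{m-1}M_{B,m}\otimes N_{B,m}\otimes N_{H,m}^{\vee}\otimes N_{K_D,m}
=\bigwedge^{m-1}M_{B,m}\otimes N_{H',m}.
\]
By Serre duality on $D_m$, the dual of the space (\ref{step1}) is thus
\[
H^m\Bigl(D_m,\bigwedge^{m-1}M_{B,m}\otimes N_{H',m}\Bigr)=T^m(m-1,B;m,H').
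\]
Here we have used (\ref{hypB}) and Lemma \ref{proj} for the projection $D_{m-1}\times D_m\to D_m$. By (\ref{hypH}), the lemma also applies to the projection onto $D_{m-1}$, so that
\[
T^m(m-1,B;m,H')=H^m\Bigl(D_{m-1},\ N_{B,m-1}\otimes\bigwedge^mM_{H',m-1}\Bigr).
\]
The rank of $M_{H',m-1}$ is $\chi(H')-(m-1)=m-1$. Its $m$-th exterior power is zero, and so the space (\ref{step1}) vanishes.
\end{proof}

The following consequence will be used in Section \ref{secmrc}. Its canonical case is due to \cite{FMP}.

\begin{coro}\label{natural}
Let $H$ be either a line bundle of degree $2\gamma$ or the canonical bundle of $D$. For each $m$ and for a general line bundle $B$ of any given degree, $\bigwedge^mM_H\otimes B$ has $H^0=0$ if its slope is at most $\gamma-1$, and has $H^1=0$ if its slope is at least $\gamma-1$.
\end{coro}

\begin{proof}
By adding or subtracting points and using semicontinuity, we reduce to the case of slope $\gamma-1$, where $h^0=h^1$. If $\deg H=2\gamma$, the claim follows from Theorem \ref{theta}, because both difference varieties have dimension at most $\gamma-1$. The bundle $M_{K_D}$ is a subsheaf of $M_{K_D(x+y)}$ of the same slope, for any $x,y\in D$. So the canonical case follows from the previous one.
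\end{proof}

\section{The Prym-Green resolution for points}\label{secproof}

We need the following result of Farkas and Kemeny \cite[Theorem 1.4]{FK1}. If $D$ is a smooth curve of genus $2i+3$ and $H$ is a line bundle of degree $4i+6$ on $D$, then
\begin{equation}\label{fk}
K_{i,2}(D,H)\neq0\quad\Longleftrightarrow\quad\mathrm{Cliff}(D)<i+1\ \mbox{ or }\ H\otimes K_D^{\vee}\in D_{i+2}-D_i.
\end{equation}
As usual, a non-hyperelliptic curve of genus $3$ has Clifford index $1$.

\begin{proof}[Proof of Theorem \ref{crit}]
We use Proposition \ref{factor}. By (\ref{fk}), the vanishing of $K_{i,2}(D,H)$ is equivalent to (a) and (b) together. For the second vanishing, apply Theorem \ref{theta} with $\gamma=r$, $m=i$ and $B=H\otimes\xi^{\vee}$. The degree of $B$ is $2r-4=\gamma-1+2m$, as required. We find that $\bigwedge^iM_H\otimes H\otimes\xi^{\vee}$ has no sections if and only if
\[
H\otimes\xi^{\vee}\otimes K_D^{\vee}\notin D_i-D_{i+2}\qquad\mbox{and}\qquad\xi^{\vee}\notin D_{i-1}-D_{i+3}.
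\]
These are conditions (c) and (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a general curve $D$ of genus $r$, so that (a) holds. The difference varieties in (b), (c) and (d) have dimension at most $2i+2=r-1$. We may thus choose $H$ satisfying (b). It is very ample, since otherwise $H\otimes K_D^{\vee}$ would lie in $D_2-D_0\subseteq D_{i+2}-D_i$. As $D_{2r+4}\to\Pic^{2r+4}(D)$ is surjective, a general set $\Gamma$ of $2r+4$ points of $D$ satisfies (c) and (d).

By Theorem \ref{crit} and Corollary \ref{square}, the map $\ev_i(\Gamma)$ is an isomorphism. This is an open condition on the irreducible variety of sets of $2r+4$ distinct points of $\PP^r$. It therefore holds for a general set, which has the Prym-Green resolution by Corollary \ref{square}.
\end{proof}

\section{The Minimal Resolution Conjecture for about $2r$ points}\label{secmrc}

Let $D\subseteq\PP^r$ be a smooth curve of degree $2r$, which is either nonspecial of genus $r$ or canonical of genus $r+1$. Let $\Gamma$ consist of $n\geq 2r$ general points of $D$. Then $\OO_D(\Gamma)$ is a general line bundle of degree $n$, and $F_{j|D}(-\Gamma)$ has slope $4r-2j-n$. We factor $\ev_j(\Gamma)$ through $D$ as in (\ref{comp}) and apply Corollary \ref{natural}. This gives two criteria:
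\begin{itemize}
\item[(I)] If $D$ is canonical, $\ev_j(D)$ is injective and $n\geq3r-2j$, then $\ev_j(\Gamma)$ is injective.
\item[(S)] If $D$ has genus $r$, $\ev_j(D)$ is surjective and $n\leq3r+1-2j$, then $\ev_j(\Gamma)$ is surjective.
\end{itemize}
By semicontinuity, each conclusion then holds for $n$ general points of $\PP^r$.

\vskip 4pt

We use two more published results. Voisin's theorem \cite{V1}, \cite{V2} states that a general canonical curve of genus $\gamma$ has $K_{\lfloor\gamma/2\rfloor,1}=0$. By Lemmas \ref{mono} and \ref{ident}, the general canonical curve $D\subseteq\PP^r$ therefore satisfies
\begin{equation}\label{voisin}
\ev_j(D)\mbox{ is injective for }\ \Bigl\lfloor\frac{r-1}2\Bigr\rfloor\leq j\leq r.
\end{equation}
The generic Secant Conjecture \cite[Theorem 1.3]{FK1} concerns a general curve $D$ of genus $\gamma$ and a general line bundle $H$ of degree at least $2\gamma+p+1-\mathrm{Cliff}(D)$. It states that $K_{p,2}(D,H)=0$ provided $H$ is $(p+1)$-very ample.

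\begin{proof}[Proof of Theorem \ref{mrc}]
All the values of $n$ in the statement lie between $r+1$ and $\binom{r+2}2$. By Lemma \ref{mono}, it suffices to find for each $n$ an index $j$ such that, for $n$ general points, $\ev_j$ is surjective and $\ev_{j+1}$ is injective. Note that surjectivity is preserved when points are removed, and injectivity when points are added.

\vskip 4pt

Assume that $r=2i+3$, with $i\geq1$. By Theorem \ref{main}, the map $\ev_i$ is surjective for $n\leq2r+4$ and injective for $n\geq2r+4$. By (I) and (\ref{voisin}), the map $\ev_{i+1}$ is injective for $n\geq2r+1$. This settles $2r+1\leq n\leq2r+4$.

For the other two values, take $D$ of genus $r$ with $K_{i,2}(D,H)=0$. As $H$ is nonspecial, (\ref{kos}) shows that $K_{j,2}(D,H)=H^1(D,\bigwedge^{j+1}M_H\otimes H)$. The contraction $V^{\vee}\otimes\bigwedge^{i+1}M_H\to\bigwedge^iM_H$ is surjective, so $K_{i-1,2}(D,H)=0$. By (S), the map $\ev_{i-1}$ is surjective for $n\leq2r+6$. This settles $n=2r+5$ and $n=2r+6$.

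\vskip 4pt

Assume now that $r=2i+2$, with $i\geq1$. By (I) and (\ref{voisin}), the map $\ev_i$ is injective for $n\geq2r+2$ and $\ev_{i+1}$ is injective for $n\geq2r$. For $n=2r+2$, the source and the target of $\ev_i$ have the same dimension by (\ref{dim}). Hence $\ev_i$ is surjective for $n\leq2r+2$. This settles $2r\leq n\leq2r+2$.

Finally, take a general curve $D$ of genus $r$, which has Clifford index $i$, and a general $H$ of degree $2r$. Then $H$ is $i$-very ample, because $H\otimes K_D^{\vee}$ avoids the variety $D_{i+1}-D_{i-1}$, of dimension at most $r-2$. The generic Secant Conjecture with $p=i-1$ gives $K_{i-1,2}(D,H)=0$. By (S), the map $\ev_{i-1}$ is surjective for $n\leq2r+5$. This settles $2r+3\leq n\leq2r+5$.
\end{proof}

\section{Miscellany}\label{misc}

\subsection{Curves with the Prym-Green resolution}

\begin{coro}\label{cones}
For every even $g\geq6$, there is a reduced arithmetically Cohen-Macaulay curve in $\PP^{g-2}$, of degree $2g-2$ and arithmetic genus $g$, which has the Prym-Green resolution. There is also a graded Artinian algebra with Hilbert function $(1,g-3,g)$ and the same Betti numbers.
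\end{coro}

\begin{proof}
Let $R$ be the coordinate ring of a set $\Gamma$ as in Theorem \ref{main}. It is Cohen-Macaulay, with Hilbert function $1,\ g-2,\ 2g-2,\ 2g-2,\ldots$ Its quotient by a general linear form is the required Artinian algebra. The cone over $\Gamma$ has coordinate ring $R[t]$, whose Hilbert polynomial is $(2g-2)q+1-g$.
\end{proof}

The matrices whose ranks are computed in \cite{CEFS} and \cite{PW} are Koszul differentials of Artinian algebras with Hilbert function $(1,g-3,g)$, or of their duals. Corollary \ref{cones} shows that the corresponding determinant is a nonzero function of the algebra in every even genus. Any exception to (\ref{pg}) must therefore come from the geometry of paracanonical curves, and not from their Hilbert function.

\subsection{The passage to smooth curves}

Sets of $2g-2$ points of $\PP^{g-3}$ have $(g-3)(g-1)$ moduli, whereas hyperplane sections of paracanonical curves have at most $5(g-1)$. For $g\geq10$, the general set of Theorem \ref{main} is thus not such a section, and the cone over it is not a limit of paracanonical curves.

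\vskip 4pt

There is an obvious way to build a curve of degree $2g-2$ and genus $g$ from the data of Theorem \ref{crit}. Place $D$ in a hyperplane $\{t=0\}$ of $\PP^{g-2}$, and attach at four points a rational normal quartic $Z$ not contained in that hyperplane. This does not give the Prym-Green resolution when $g\geq 8$. Indeed, there are $2i$ independent linear forms $f_1,\ldots,f_{2i}$ vanishing on $Z$. The Koszul relations among the quadrics $tf_1,\ldots,tf_{2i}$ give $K_{p,1}(D\cup Z)\neq0$ for $1\leq p\leq2i$, in particular for $p=i+1$. This matches condition (d), which for $i\geq 1$ excludes every effective $\xi$.

\begin{question}
For which even $g$ is some divisor $\Gamma\subseteq D$ satisfying conditions {\rm (a)--(d)} a limit of hyperplane sections of paracanonical curves?
\end{question}

By Theorem \ref{crit} and semicontinuity, a positive answer in genus $g$ would prove (\ref{pg}) for a general curve $C$ of that genus and a general $\eta\in\Pic^0(C)$.

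\end{document}
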